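\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\pro}{\mathrm{pro}}
\newcommand{\apo}{\mathrm{apo}}
\newcommand{\dg}{\mathrm{deg}}
\newcommand{\dec}{\mathrm{dec}}

\title[Tumor Invasion with Degenerate Mobility]{Local and Nonlocal Phase-field Models of Tumor Invasion with Degenerate Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence of weak solutions, in two and three dimensions, for the phase-field model of tumor growth and ECM degradation of Fritz, Lima, Nikoli\'c, Oden, and Wohlmuth when the mobility degenerates with the viable cell fraction $\phi_V$. The earlier existence theorem requires a mobility bounded from below, a potential of quadratic growth, and truncated reaction terms. We allow any order of degeneracy below three, any smooth potential, the untruncated reactions, and every initial fraction in $H^1$ with values in $[0,1]$, including compactly supported tumors. The solutions satisfy $0\le\phi_V\le1$. The main tool is a Bernis inequality for a film lying on a substrate of limited regularity. For the mobility $\phi_V^2(1-\phi_V)^2$ and gradient-based haptotaxis with a Lipschitz sensitivity, such solutions exist for all data if and only if the sensitivity vanishes at both $0$ and $1$.
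\end{abstract}
\maketitle

\section{Introduction}

A solid tumor invades healthy tissue by releasing matrix-degrading enzymes (MDEs) and moving into the space left by the eroded extracellular matrix (ECM). Only viable cells take part in this motion, while necrotic cells stay where they formed. A continuum model should therefore have a mobility that vanishes where viable cells are absent. In a fourth-order equation, such a degeneracy also takes over the role of the maximum principle.

Fritz, Lima, Nikoli\'c, Oden, and Wohlmuth \cite{FLNOW} proposed a phase-field model of this process, with the mobility $M_T\phi_V^2(1-\phi_V)^2$ and a quartic potential as constitutive examples. Here $\phi_V=\phi_T-\phi_N$ is the difference of the tumor and necrotic volume fractions. Their existence result \cite[Theorem 1]{FLNOW} concerns a modified system. Its mobility is bounded from below, its potential has a globally Lipschitz derivative, its reactions are cut off, and the Heaviside function in the necrosis rate is smoothed. The theorem gives no pointwise bounds on the volume fractions.

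The theory of degenerate Cahn--Hilliard equations goes back to Elliott and Garcke \cite{EG}. For tumor models, see Agosti et al.\ \cite{AACGV} and Cavaterra et al.\ \cite{CFGP}. Reaction terms and nonvariational fluxes are treated in the recent works of Garcke et al.\ \cite{GLNS} and Fritz \cite{Fritz}. In these papers, the mobility depends on the variable that appears in the gradient energy, and compactness comes from an entropy $\Phi$ with $\Phi''=1/m$. For quadratic degeneracy, finite entropy forbids pure phases on sets of positive measure, so it excludes a compactly supported tumor. General data are covered for single equations: by Dai and Du \cite{DD}, with a weaker notion of solution, and for the thin-film equation in \cite{BF,DGG,Gruen04}. We know of no existence result in which the mobility degenerates with $\phi_T-\phi_N$, the energy involves $\nabla\phi_T$, and $\phi_N$ evolves without diffusion.

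In this work, we prove such a result for both local and nonlocal haptotaxis (Theorem~\ref{thm:main}). It removes the lower bound on the mobility, the growth condition on the potential, and the cut-offs, and it needs no entropy condition on the data. We also ask whether the model can be solved exactly as first written. Within the natural class of solutions the answer is no (Theorem~\ref{thm:no}). The linear haptotactic sensitivity $\chi_H\phi_V$ is incompatible with $\phi_V\le1$, and the Heaviside function is incompatible with $\phi_N\in H^1$.

We describe the model in Section~\ref{sec:model} and collect the tools and assumptions in Section~\ref{sec:notation}. Section~\ref{sec:analysis} contains the existence proof and Section~\ref{sec:no} the nonexistence results. Open questions are listed in Section~\ref{sec:conclusion}. The Appendix proves the inequality on which the existence proof rests.

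\section{Models of tumor growth and ECM degradation}\label{sec:model}

We abbreviate the unknowns of \cite{FLNOW} by
\[
u=\phi_T,\qquad n=\phi_N,\qquad v=u-n=\phi_V,\qquad \sigma=\phi_\sigma,\qquad w=\phi_M .
\]
They are the tumor, necrotic, and viable fractions and the nutrient and MDE concentrations. The ECM density is $\theta$. Throughout, $\rho=v(1-v)$. In $\Omega_T=\Omega\times(0,T)$, we consider
\begin{subequations}\label{sys}
\begin{align}
\partial_tu&=\dv(m\nabla\mu)-\dv(g\,G(\theta))+S_T,\label{sys:u}\\
\mu&=-\eps_T^2\Delta u+\ell,\qquad \ell=\Psi'(u)+\delta_Tu-\chi_C\sigma,\label{sys:mu}\\
\partial_tn&=\lambda_{VN}\mathscr S(\sigma_{VN}-\sigma)v-\lambda_N^{\dg}n,\label{sys:n}\\
\partial_t\sigma&=D_\sigma\Delta(\delta_\sigma^{-1}\sigma-\chi_Cu)+S_\sigma,\label{sys:s}\\
\partial_tw&=\dv(D_M(w)\nabla w)+S_M,\label{sys:w}\\
\partial_t\theta&=-\lambda_\theta^{\dg}\theta w.\label{sys:t}
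\end{align}
\end{subequations}
The mobility is $m=m(v,n)$ and the haptotactic sensitivity is $g=g(v,n)$. In the local model $G(\theta)=\nabla\theta$. In the nonlocal model $G(\theta)=\mathbf k*\theta$, where $\theta$ is extended by zero. The reactions are
\begin{gather*}
S_T=\lambda_T^{\pro}\sigma^+v(1-u)-\lambda_T^{\apo}v-\lambda_N^{\dg}n,\qquad
S_\sigma=-\lambda_T^{\pro}v\,\frac{\sigma^+}{\sigma^++\lambda_\sigma^{\mathrm{sat}}},\\
S_M=\lambda_M^{\pro}v\theta\,\frac{\sigma_H}{\sigma_H+\sigma^+}(1-w)-(\lambda_M^{\dec}+\lambda_\theta^{\dec}\theta)w .
\end{gather*}
For $\sigma\ge0$, these are exactly the reactions of \cite[Section 2]{FLNOW}. The positive part $\sigma^+$ defines them for negative $\sigma$, which the cross-diffusion in \eqref{sys:s} does not rule out when $\chi_C>0$. With $\nu$ the outer normal, we impose
\begin{equation}\label{bc}
\partial_\nu u=\partial_\nu\sigma=\partial_\nu w=(m\nabla\mu-gG(\theta))\cdot\nu=0,\qquad
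(u,n,\sigma,w,\theta)|_{t=0}=(u_0,n_0,\sigma_0,w_0,\theta_0).
\end{equation}
Our main example is
\begin{equation}\label{example}
m=M_Tv^2(1-v)^2,\qquad \Psi(u)=\overline E\,u^2(1-u)^2,\qquad g=\chi_Hv(1-v)\ \text{ or }\ g=\chi_Hv(1-u)^+ .
\end{equation}
Here $m$ and $\Psi$ are those of \cite{FLNOW}. The last factor in $g$ expresses volume filling; cf.\ \cite{PH}.

\section{Notation and auxiliary results}\label{sec:notation}

We write $|\cdot|_s$ for the norm of $L^s=L^s(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ product, and $\langle\cdot,\cdot\rangle$ for the duality of $(H^1)'$ and $H^1$. Integrals without a domain are taken over $\Omega$. A vector field $X$ is \emph{tangential} if $X\cdot\nu=0$ on $\partial\Omega$. We set
\[
\V=\{X\in[W^{1,3}]^d: X\text{ tangential}\},\qquad W^{2,3}_\nu=\{f\in W^{2,3}:\partial_\nu f=0\}.
\]
Since $d\le3$, $W^{1,3}$ embeds into $L^s$ for all $s<\infty$, and $W^{2,3}_\nu$ is an algebra.

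\subsection{Helpful inequalities}
The following facts are classical on smooth bounded domains. On a rectangular box, they follow by reflection from their periodic versions. For tangential $X,Y\in[H^1]^d$ and $f\in W^{1,1}$,
\begin{equation}\label{grisvard}
\Big|\int\Big(\dv X\dv Y-\sum_{i,j}\partial_iX_j\,\partial_jY_i\Big)\Big|\le C\int_{\partial\Omega}|X||Y|,\qquad
\int_{\partial\Omega}|f|\le C|f|_{W^{1,1}};
\end{equation}
see \cite[Theorems 3.1.1.1 and 1.5.1.10]{Grisvard}. Gaffney's inequality \cite{ISS} and the Gagliardo--Nirenberg inequality read
\begin{equation}\label{gaffney}
|X|_{W^{1,3}}\le C(|\dv X|_3+|\curl X|_3+|X|_3),\qquad |\nabla f|_6^6\le C|f|_\infty^3|f|_{W^{2,3}}^3,
\end{equation}
for $X\in\V$ and $f\in W^{2,3}_\nu$.

Let $c>0$ and $t\le T$. By maximal regularity \cite{DHP}, the solution of $\partial_ty-c\Delta y=f$ with $\partial_\nu y=0$ and $y(0)\in W^{2,3}_\nu$ satisfies
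\begin{equation}\label{heat1}
\|y\|_{L^3(0,t;W^{2,3})}\le C\big(\|f\|_{L^3(\Omega_t)}+|y(0)|_{W^{2,3}}\big).
\end{equation}
Let $y=\mathcal LU$ denote the solution of $\langle\partial_ty,\varphi\rangle+(c\nabla y-U,\nabla\varphi)=0$ for all $\varphi\in H^1$, with $y(0)=0$. Then
\begin{equation}\label{heat2}
\|\nabla\mathcal LU\|_{L^6(\Omega_t)}\le C\|U\|_{L^6(\Omega_t)},\qquad
\|\nabla\mathcal LU\|_{L^3(0,t;\V)}\le C\|U\|_{L^3(0,t;\V)} .
\end{equation}
The second bound follows from \eqref{heat1} with $f=-\dv U$. The first is maximal $L^6$ regularity for $(I-\Delta)^{-1/2}y$, because the Neumann operator $(I-\Delta)^{1/2}$ on $L^s$ has domain $W^{1,s}$ for $1<s<\infty$ \cite{Seeley}.

\subsection{An interpolation functional}
Fix $p\in(2,3)$ and let $h_k=2^{-k}$. For $F\in[L^6]^d$, define
\[
\kappa_k(F)=\min_{X\in\V}\big\{h_k^{p-4}|F-X|_6^6+h_k^{p-1}|X|_{W^{1,3}}^3\big\},\qquad
\kappa(F)=|F|_6^6+\sum_{k\ge0}\kappa_k(F)\in[0,\infty].
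\]
We write $F_k$ for a minimizer. Functionals of this type are standard in real interpolation \cite[Section 3.11]{BL}. We need only the following properties.

\begin{lemma}\label{lem:kappa}
\textup{(a)} The functional $\kappa$ is convex, even, and lower semicontinuous, with $\kappa(0)=0$. For $t\le T$,
\[
\kappa(F+F')\le C(\kappa(F)+\kappa(F')),\qquad \kappa\Big(\int_0^tF(s)\dd s\Big)\le C\int_0^t\kappa(F(s))\dd s .
\]
\textup{(b)} If $X\in\V$, then $\kappa(X)\le|X|_6^6+C|X|_{W^{1,3}}^3$.

\noindent\textup{(c)} If $f\in W^{1,6}$ and $|f|_\infty\le b$, then $\kappa(fF)\le C(b)\,(\kappa(F)+|\nabla f|_6^6)$.

\noindent\textup{(d)} If $z\in W^{1,6}$ and $k\ge0$, then $|\nabla z|_2^2\le C\big(h_k^{(4-p)/3}+h_k^{(1-p)/3}|z|_2\big)\kappa(\nabla z)^{1/3}$.
\end{lemma}

\begin{proof}
Each $\kappa_k$ is convex and locally bounded, hence continuous. Moreover, $\kappa(cF)\le c^6\kappa(F)$ for $c\ge1$. Convexity and Jensen's inequality give (a). For (b), use $X$ itself as a competitor. For (c), use $fF_k$, note that
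\[
|fF_k|_{W^{1,3}}^3\le C(b)\big(|F_k|_{W^{1,3}}^3+|\nabla f|_6^6+|F|_6^6+|F-F_k|_6^6\big),
\]
and sum with the weights $h_k^{p-1}\le h_k^{p-4}$. For (d), put $F=\nabla z$ and apply H\"older's and Young's inequalities to $|F|_2^2=(F,F-F_k)-(z,\dv F_k)$.
\end{proof}

The next inequality is our main tool. It describes a film of thickness $v$ on a substrate $n$. The same convex functional measures the substrate on the right and the film on the left. The proof is given in the Appendix.

\begin{proposition}[Bernis inequality over a substrate]\label{prop:bernis}
Let $u,n\in W^{2,3}_\nu$ with $0\le v=u-n\le1$. Let $q\in H^1$ satisfy $q=-\Delta u$ a.e.\ on $\{\rho>0\}$. Then, with $C=C(\Omega,p)$,
\begin{equation}\label{bernis}
\int_{\{\rho>0\}}\big(\rho^{p-4}|\nabla v|^6+\rho^{p-1}|D^2u|^3\big)+\kappa(\nabla v)
\le C\Big(1+\int\rho^p|\nabla q|^2+\kappa(\nabla n)\Big).
\end{equation}
\end{proposition}

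\subsection{General assumptions}
\begin{itemize}
\item[\textbf{(A1)}] $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a smooth bounded domain or a rectangular box, and $T>0$.
\item[\textbf{(A2)}] $m,g\in C([0,1]\times[0,\infty))$ and $m(0,\cdot)=m(1,\cdot)=0$. For some $p<3$ and $m_0,C_g>0$,
\[
m\ge m_0\rho^p,\qquad g^2\le C_g\,m .
\]
Since $\rho\le1$, we may increase $p$, and we assume $p\in(2,3)$.
\item[\textbf{(A3)}] $D_\sigma>0$ is constant, and $D_M\in C([0,1])$ is positive.
\item[\textbf{(A4)}] $\eps_T,\delta_\sigma,\lambda_\sigma^{\mathrm{sat}},\sigma_H$ are positive. The other parameters are nonnegative.
\item[\textbf{(A5)}] $\Psi'$ is locally Lipschitz. The switch $\mathscr S\in C^2(\mathbb R;[0,1])$ has bounded derivatives.
\item[\textbf{(A6)}] Either $\alpha=\mathrm{loc}$, $G=\nabla$, and $X_\alpha=H^1\cap L^\infty$; or $\alpha=\mathrm{nonloc}$, $G=\mathbf k*{}$ with $\mathbf k\in L^1(\mathbb R^d;\mathbb R^d)$, and $X_\alpha=L^2$.
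\item[\textbf{(A7)}] $v_0=u_0-n_0\in H^1$, $n_0,\sigma_0\in W^{2,3}_\nu$, $w_0\in L^\infty$, and $\theta_0\in X_\alpha$. Moreover, $0\le v_0\le1$, $n_0\ge0$, $0\le w_0\le1$, and $\theta_0\ge0$.
\end{itemize}
The functions in \eqref{example} satisfy (A2) and (A5).

\subsection{Comparison to other results}
For constant $n$ and the weight $v$ in place of $\rho$, inequalities of the form \eqref{bernis} are due to Bernis \cite{Bernis} in one dimension and to Gr\"un \cite{Gruen01} in several dimensions. Their upper limit $p<3$ is optimal \cite{GGU}. The idea of constructing solutions from such an inequality and the energy estimate is taken from \cite{Gruen04}. Time discretizations of degenerate Cahn--Hilliard equations by variational inequalities appear in \cite{BBG}.

The new difficulty is the substrate. By \eqref{sys:n}, $n$ is a weighted time integral of $v$ and is no smoother than $v$. Near $\{\rho=0\}$, the second derivatives of the solution are controlled only with a weight that changes in time. Such bounds do not pass to $n$ under time integration. A bound on $\kappa(\nabla v)$ does pass to $n$, by convexity, and this closes the estimates.

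Compared with \cite{FLNOW}, we require a smoother domain, smoother $n_0$ and $\sigma_0$, and a constant $D_\sigma$. The cube and the constant $D_\sigma$ of the simulations in \cite{FLNOW} are admissible.

\section{Analysis of the local and nonlocal model}\label{sec:analysis}

As usual for degenerate equations \cite{BF,EG}, the chemical potential is defined only where the mobility is positive. We write $\mathcal P=\{(x,t)\in\Omega_T:0<v<1\}$.

\begin{definition}[Weak solution]\label{def}
We call $(u,\mu,J,n,\sigma,w,\theta)$ a weak solution of \eqref{sys}, \eqref{bc} on $(0,T)$ if
\begin{gather*}
u,n\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)'),\qquad \sigma,w\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)'),\\
\theta\in L^\infty(0,T;X_\alpha),\qquad 0\le v\le1,\qquad n\ge0,\qquad 0\le w\le1,
\end{gather*}
the initial values are attained, and the following two conditions hold.

\textup{(i)} $J=\sqrt m\,\widehat J$ for some $\widehat J\in[L^2(\Omega_T)]^d$. For all $\varphi\in H^1$ and a.e.\ in time,
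\begin{subequations}\label{weak}
\begin{align}
\langle\partial_tu,\varphi\rangle+(J-gG(\theta),\nabla\varphi)&=(S_T,\varphi),\label{weak:u}\\
\langle\partial_t\sigma,\varphi\rangle+D_\sigma(\delta_\sigma^{-1}\nabla\sigma-\chi_C\nabla u,\nabla\varphi)&=(S_\sigma,\varphi),\label{weak:s}\\
\langle\partial_tw,\varphi\rangle+(D_M(w)\nabla w,\nabla\varphi)&=(S_M,\varphi).\label{weak:w}
\end{align}
\end{subequations}
Equation \eqref{sys:n} holds a.e., and $\theta(t)=\theta_0\exp(-\lambda_\theta^{\dg}\int_0^tw\dd s)$.

\textup{(ii)} For every $\zeta\in C_c^\infty(0,1)$, we have $\zeta(v)\mu\in L^2(\Omega_T)$ and
\begin{subequations}\label{const}
\begin{align}
\int_{\Omega_T}\mu\,\zeta(v)\varphi&=\int_{\Omega_T}\big(\ell\,\zeta(v)\varphi+\eps_T^2\nabla u\cdot\nabla(\zeta(v)\varphi)\big),\label{const:mu}\\
\int_{\mathcal P}\frac{\zeta(v)}{m}\,J\cdot\Xi&=-\int_{\Omega_T}\mu\dv(\zeta(v)\Xi),\label{const:J}
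\end{align}
\end{subequations}
for all $\varphi\in C^1(\overline{\Omega_T})$ and all tangential $\Xi\in[C^1(\overline{\Omega_T})]^d$.
\end{definition}

Thus $u$ and $n$ determine the flux, given $\sigma$: we have $J=m\nabla\mu$ on $\mathcal P$ and $J=0$ elsewhere.

\subsection{Existence of solutions}

\begin{theorem}[Existence of weak solutions]\label{thm:main}
Let \textup{(A1)--(A7)} hold. Then \eqref{sys}, \eqref{bc} has a weak solution on $(0,T)$. It satisfies
\begin{multline}\label{main}
\|u\|_{L^\infty H^1}+\|n\|_{L^\infty W^{1,6}}+\|\sigma\|_{L^6W^{1,6}}+\|w\|_{L^2H^1}+\|\theta\|_{L^\infty X_\alpha}\\
+\int_{\mathcal P}\Big(\frac{|J|^2}{m}+\rho^{p-4}|\nabla v|^6+\rho^{p-1}|\mu|^3\Big)\le C .
\end{multline}
The constant depends only on $\Omega$, $T$, the coefficients, and a bound for the norms of the data in \textup{(A7)}. If $\chi_C=0$ and $\sigma_0\ge0$, then also $0\le\sigma\le|\sigma_0|_\infty$.
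\end{theorem}

Since $p-4<-1$, estimate \eqref{main} is a zero contact angle condition at both pure phases. For $m=M_T\rho^2$, it also gives the global form of the flux law used in \cite{EG},
\[
\int_{\Omega_T}J\cdot\Xi=-\int_{\Omega_T}\mu\dv(m\,\Xi).
\]
To see this, take $\zeta=m\chi(\rho/h)$ in \eqref{const:J}, where $\chi$ is smooth, zero below $1/2$, and one above $1$. Then $|\zeta'|\le C\rho$, while $\rho^{(p-2)/2}\mu\nabla v\in L^2(\mathcal P)$ by \eqref{main}. Dominated convergence applies as $h\to0$.

\subsection{Approximations in time}
Let $\tau=T/L$, $t_j=j\tau$, and $I_j=(t_j,t_{j+1})$. We write $[f]_j$ for the mean of $f$ over $I_j$. Put $\bar n=|n_0|_\infty+\lambda_{VN}T$, and let $\tau\le1$ be so small that
\begin{equation}\label{tau}
\lambda_T^{\pro}\tau^{1/2}(1+\bar n)+\tau(\lambda_T^{\apo}+\lambda_{VN}+\lambda_N^{\dg})\le1 .
\end{equation}
Set $n^0=n_0$, $\theta^0=\theta_0$, $v^0=e^{s\Delta}v_0$, and $w^0=e^{s\Delta}w_0$, with the Neumann heat semigroup. For small $\tau$, we can let $s=s(\tau)\to0$ so slowly that
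\begin{equation}\label{start}
\tau\kappa(\nabla v^0)+\tau|\nabla w^0|_2^2\le1 .
\end{equation}
Note that $|\nabla v^0|_2\le|\nabla v_0|_2$. We construct $v^j,n^j\in W^{2,3}_\nu$, $u^j=v^j+n^j$, $w^j\in H^1$, and $\theta^j\in X_\alpha$ such that
\begin{equation}\label{bounds}
0\le v^j\le1,\qquad 0\le n^j\le|n_0|_\infty+\lambda_{VN}t_j,\qquad 0\le w^j\le1,\qquad 0\le\theta^j\le\theta_0 .
\end{equation}
Suppose that they are known up to the index $j$.

\medskip\noindent\textbf{Nutrient.}
Let $\sigma_\tau$ solve \eqref{weak:s} on $(0,t_{j+1})$ with initial value $\sigma_0$ and with $(u,v)=(u^i,v^i)$ on $I_i$. The term $S_\sigma$ is bounded and Lipschitz in $\sigma$. Hence the solution exists, is unique, and extends that of the previous step. With $c=D_\sigma/\delta_\sigma$, we have
\begin{equation}\label{split}
\sigma_\tau=y+\mathcal LU,\qquad U=D_\sigma\chi_C\nabla u^i\ \text{ on }I_i,
\end{equation}
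where $y$ solves the heat equation with right-hand side $S_\sigma$ and $y(0)=\sigma_0$. By the maximum principle, \eqref{heat1}, and \eqref{gaffney}, the norms of $y$ in $L^\infty(\Omega_{t_{j+1}})$, $L^3W^{2,3}$, and $L^6W^{1,6}$ are bounded independently of $\tau$ and $j$. By \eqref{heat2}, $\sigma_\tau\in L^3W^{2,3}_\nu\cap L^6W^{1,6}$.

\medskip\noindent\textbf{Reactions.}
Define
\begin{gather*}
s^j=\lambda_{VN}[\mathscr S(\sigma_{VN}-\sigma_\tau)]_j\in W^{2,3}_\nu,\qquad c^j=\lambda_T^{\pro}[\min(\sigma_\tau^+,\tau^{-1/2})]_j\in W^{1,6},\\
n^{j+1}=(1-\tau\lambda_N^{\dg})n^j+\tau s^jv^j,\qquad
\hat v^j=v^j+\tau v^j\big(c^j(1-u^j)-\lambda_T^{\apo}-s^j\big).
\end{gather*}
Then $n^{j+1}\in W^{2,3}_\nu$ satisfies \eqref{bounds}. Since $-\bar n\le1-u^j\le1-v^j$, condition \eqref{tau} gives
\[
\hat v^j\in\mathcal K=\{z\in H^1:0\le z\le1\}.
\]
Moreover, $\hat v^j+n^{j+1}=u^j+\tau S^j$, where $S^j=c^jv^j(1-u^j)-\lambda_T^{\apo}v^j-\lambda_N^{\dg}n^j$.

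\medskip\noindent\textbf{Transport.}
Let $\ell^j=\Psi'(u^j)+\delta_Tu^j-\chi_C[\sigma_\tau]_j$. We seek $(v^{j+1},q^{j+1})\in\mathcal K\times H^1$ such that
\begin{subequations}\label{step}
\begin{gather}
(v^{j+1}-\hat v^j,\varphi)+\tau\big(m^{j+1}\nabla(q^{j+1}+\ell^j)-g^{j+1}G(\theta^j),\nabla\varphi\big)+\tau^2(q^{j+1},\varphi)=0,\label{step:a}\\
\eps_T^2(\nabla u^{j+1},\nabla(z-v^{j+1}))\ge(q^{j+1},z-v^{j+1}),\label{step:b}
\end{gather}
\end{subequations}
for all $\varphi\in H^1$ and $z\in\mathcal K$. Here $m^{j+1}=m(v^{j+1},n^{j+1})+\tau$ and $g^{j+1}=g(v^{j+1},n^{j+1})$. Choosing $\varphi=q^{j+1}$ and $z=\hat v^j$, and using $g^2\le C_gm$, we find
\begin{multline}\label{energy}
\eps_T^2\big(\nabla u^{j+1},\nabla(u^{j+1}-u^j-\tau S^j)\big)+\frac\tau2\big|\sqrt{m^{j+1}}\,\nabla q^{j+1}\big|_2^2+\tau^2|q^{j+1}|_2^2\\
\le C\tau\big(|\nabla\ell^j|_2^2+|G(\theta^j)|_2^2\big).
\end{multline}

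To solve \eqref{step}, first evaluate $m^{j+1}$ and $g^{j+1}$ at a given $\tilde v\in L^2$ with $0\le\tilde v\le1$. The operator $\mathsf A=-\dv(m^{j+1}\nabla\,\cdot)+\tau$ is an isomorphism from $H^1$ to $(H^1)'$, so \eqref{step:a} expresses $q^{j+1}$ through $v^{j+1}$. Then \eqref{step:b} becomes a variational inequality for the form $\eps_T^2(\nabla v,\nabla z)+\tau^{-1}(\mathsf A^{-1}v,z)$, which is coercive on $H^1$. By Stampacchia's theorem, it has a unique solution.

Estimate \eqref{energy} holds for this solution and bounds it in $H^1\times H^1$ independently of $\tilde v$. If $\tilde v$ converges in $L^2$, the coefficients converge boundedly and in measure. Every weak limit of the solutions then solves the limit problem. By uniqueness, the map $\tilde v\mapsto v^{j+1}$ is continuous in $L^2$. It is also compact, and Schauder's theorem yields a solution of \eqref{step}.

We claim that
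\begin{equation}\label{reg}
v^{j+1}\in W^{2,3}_\nu,\qquad q^{j+1}=-\eps_T^2\Delta u^{j+1}\ \text{ a.e.\ on }\{0<v^{j+1}<1\}.
\end{equation}
Let $f=q^{j+1}+\eps_T^2\Delta n^{j+1}+v^{j+1}\in L^3$ and $\beta(s)=(s-1)^++\min(s,0)$. Solve the Neumann problems $-\eps_T^2\Delta z_i+z_i+i\beta(z_i)=f$. Testing with $|\beta(z_i)|\beta(z_i)$ gives $|i\beta(z_i)|_3\le|f|_3$. By elliptic regularity, $z_i$ is bounded in $W^{2,3}_\nu$. Its limit solves the variational inequality on $\mathcal K$ for $-\eps_T^2\Delta+I$ with datum $f$, and so it equals $v^{j+1}$. The convergence is uniform. Hence the weak limit of $i\beta(z_i)$ vanishes on $\{0<v^{j+1}<1\}$, which proves \eqref{reg}.

\medskip\noindent\textbf{MDE and ECM.}
Put $a^j=\lambda_M^{\pro}v^j\theta^j\sigma_H/(\sigma_H+[\sigma_\tau]_j^+)$ and $b^j=\lambda_M^{\dec}+\lambda_\theta^{\dec}\theta^j$. These are nonnegative functions in $L^2$. By the Lax--Milgram lemma, there is $w^{j+1}\in H^1$ with
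\begin{equation}\label{step:w}
(w^{j+1}-w^j,\varphi)+\tau(D_M(w^j)\nabla w^{j+1},\nabla\varphi)=\tau\big(a^j(1-w^{j+1})-b^jw^{j+1},\varphi\big)
\end{equation}
for all $\varphi\in H^1$. Testing with $\min(w^{j+1},0)$ and $(w^{j+1}-1)^+$ gives $0\le w^{j+1}\le1$. Finally, we set $\theta^{j+1}=\theta^j\exp(-\tau\lambda_\theta^{\dg}w^{j+1})$. This completes the induction.

\subsection{Energy estimates}
From now on, constants are independent of $\tau$ and of the time index. We set
\[
Y_l=\sum_{j=0}^l\tau\kappa(\nabla v^j).
\]
This quantity is finite by Lemma~\ref{lem:kappa}(b), and $Y_0\le1$ by \eqref{start}.

\medskip\noindent\textbf{Estimates for $w^j$ and $\theta^j$.}
We test \eqref{step:w} with $w^{j+1}$ and sum over $j$. Together with \eqref{start}, this gives
\begin{equation}\label{est:w}
\sum_{j=0}^{L-1}|w^{j+1}-w^j|_2^2+\sum_{j=0}^L\tau|\nabla w^j|_2^2\le C .
\end{equation}
In the local case, $|\nabla\theta^j|_2\le|\nabla\theta_0|_2+\lambda_\theta^{\dg}|\theta_0|_\infty\sum_{i\le j}\tau|\nabla w^i|_2$. In the nonlocal case, $|G(\theta^j)|_2\le|\mathbf k|_{L^1}|\theta_0|_2$. In both cases,
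\begin{equation}\label{est:t}
|\theta^j|_{X_\alpha}+|G(\theta^j)|_2\le C .
\end{equation}

\medskip\noindent\textbf{Estimates for $\sigma_\tau$ and $n^j$.}
The field $U$ in \eqref{split} is piecewise constant in time, and we choose its minimizers $U_k$ in the same way. We use $\nabla\mathcal LU_k(t)$ as a competitor for $\kappa_k(\nabla\mathcal LU(t))$. By linearity and \eqref{heat2},
\[
\int_0^{t_j}\kappa_k(\nabla\mathcal LU)\dd t
\le\int_0^{t_j}\big(h_k^{p-4}|\nabla\mathcal L(U-U_k)|_6^6+h_k^{p-1}|\nabla\mathcal LU_k|_{W^{1,3}}^3\big)\dd t
\le C\int_0^{t_j}\kappa_k(U)\dd t .
\]
We sum over $k$, use the first bound in \eqref{heat2} once more, and apply Lemma~\ref{lem:kappa}(b) to $\nabla y$. The result is
\begin{equation}\label{est:s}
\int_0^{t_j}\kappa(\nabla\sigma_\tau)\dd t\le C\Big(1+Y_{j-1}+\sum_{i<j}\tau\kappa(\nabla n^i)\Big).
\end{equation}
The recursion for $n^j$ gives
\[
\nabla n^j=(1-\tau\lambda_N^{\dg})^j\nabla n_0+\lambda_{VN}\sum_{i<j}(1-\tau\lambda_N^{\dg})^{j-1-i}\int_{I_i}\big(\mathscr S\,\nabla v^i-v^i\mathscr S'\,\nabla\sigma_\tau\big)\dd t,
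\]
where $\mathscr S$ and $\mathscr S'$ are evaluated at $\sigma_{VN}-\sigma_\tau$. The multipliers $\mathscr S$ and $v^i\mathscr S'$ are bounded, and their gradients are at most $C(|\nabla v^i|+|\nabla\sigma_\tau|)$. Lemma~\ref{lem:kappa}(a)--(c) therefore yields
\[
\kappa(\nabla n^j)\le C\Big(1+Y_{j-1}+\int_0^{t_j}\kappa(\nabla\sigma_\tau)\dd t\Big).
\]
We insert \eqref{est:s} and apply the discrete Gronwall lemma to obtain
\begin{equation}\label{est:n}
\kappa(\nabla n^j)+\int_0^{t_j}\kappa(\nabla\sigma_\tau)\dd t\le C(1+Y_{j-1}),\qquad 1\le j\le L .
\end{equation}

\medskip\noindent\textbf{Estimates for $u^j$ and $q^j$.}
Testing the nutrient equation with $1$ bounds the spatial mean of $\sigma_\tau$. Hence $|\sigma_\tau|_{W^{1,6}}^6\le C(1+\kappa(\nabla\sigma_\tau))$. Let
\[
\Theta_j=1+[\kappa(\nabla\sigma_\tau)]_j+\sum_{i\in\{j,j+1\}}\big(\kappa(\nabla v^i)+\kappa(\nabla n^i)\big).
\]
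By \eqref{bounds}, the $W^{1,6}$ norms of $v^j,n^j,u^{j+1},c^j$, and $\ell^j$ are at most $C\Theta_j^{1/6}$. Consequently, $|\nabla S^j|_2\le C\Theta_j^{1/3}$ and
\[
|(\nabla u^{j+1},\nabla S^j)|+|\nabla\ell^j|_2^2+|G(\theta^j)|_2^2\le C\Theta_j^{1/2}.
\]
By \eqref{est:n}, $\sum_{j<l}\tau\Theta_j\le C(1+Y_l)$. Summing \eqref{energy} and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{est:u}
|\nabla u^l|_2^2+\sum_{j=1}^l\tau\Big(\big|\sqrt{m^j}\,\nabla q^j\big|_2^2+\tau|q^j|_2^2\Big)\le C(1+Y_l)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Final energy estimate.}
By \eqref{reg}, Proposition~\ref{prop:bernis} applies to $(u^j,n^j,\eps_T^{-2}q^j)$ for $j\ge1$. Let $\mathcal I^j$ denote the integral on the left of \eqref{bernis}. We use $m^j\ge m_0(\rho^j)^p$, sum over $j$, and insert \eqref{est:n} and \eqref{est:u}:
\[
Y_l+\sum_{j=1}^l\tau\mathcal I^j\le C(1+Y_l)^{1/2}+C\sum_{j=0}^{l-1}\tau Y_j .
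\]
Young's inequality and the discrete Gronwall lemma give $Y_L\le C$. Altogether,
\begin{multline}\label{final}
\max_j\big(|u^j|_{H^1}^2+\kappa(\nabla n^j)\big)+\int_0^T\kappa(\nabla\sigma_\tau)\dd t\\
+\sum_{j=1}^L\tau\Big(\kappa(\nabla v^j)+\mathcal I^j+\big|\sqrt{m^j}\,\nabla q^j\big|_2^2+\tau|q^j|_2^2\Big)\le C .
\end{multline}

\subsection{Passing to the limit}
For a sequence $f^j$, put $f_\tau=f^{j+1}$ and $f_\tau^-=f^j$ on $I_j$, and let $\tilde f_\tau$ be the piecewise affine interpolant. Define $\mu_\tau=q_\tau+\ell_\tau^-$ and $\widehat J_\tau=\sqrt{m_\tau}\,\nabla\mu_\tau$. Equation \eqref{step:a} becomes
\begin{equation}\label{interp}
(\partial_t\tilde u_\tau,\varphi)+\big(\sqrt{m_\tau}\,\widehat J_\tau-g_\tau G(\theta_\tau^-),\nabla\varphi\big)+\tau(q_\tau,\varphi)=(S_\tau^-,\varphi).
\end{equation}
By \eqref{final}, $\widehat J_\tau$ and $S_\tau^-$ are bounded in $L^2(\Omega_T)$, and $\|\tau q_\tau\|_{L^2(\Omega_T)}^2\le C\tau$. The discrete equations then bound the time derivatives of $\tilde u_\tau$, $\tilde n_\tau$, $\sigma_\tau$, and $\tilde w_\tau$ in $L^2(0,T;(H^1)')$.

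We apply the Aubin--Lions lemma \cite[Corollary 4]{Simon}. Along a subsequence,
\[
\tilde u_\tau\to u,\quad \tilde n_\tau\to n\ \text{ in }C([0,T];L^2),\qquad
\sigma_\tau\to\sigma,\quad \tilde w_\tau\to w\ \text{ in }L^2(\Omega_T).
\]
The piecewise constant interpolants have the same limits in $L^2(\Omega_T)$. For $u$ and $n$ this follows from uniform convergence in time, and for $w$ from \eqref{est:w}. We may also assume convergence a.e.\ and $\widehat J_\tau\rightharpoonup\widehat J$ in $L^2(\Omega_T)$.

Averaging over the intervals $I_j$ is a contraction on $L^2(\Omega_T)$ that converges strongly to the identity. Therefore,
\[
c_\tau^-\to\lambda_T^{\pro}\sigma^+,\qquad s_\tau^-\to\lambda_{VN}\mathscr S(\sigma_{VN}-\sigma),\qquad \ell_\tau^-\to\ell\qquad\text{in }L^2(\Omega_T).
\]
By dominated convergence, $\theta_\tau^-\to\theta=\theta_0\exp(-\lambda_\theta^{\dg}\int_0^tw\dd s)$ in $L^2(\Omega_T)$. By \eqref{est:t}, $G(\theta_\tau^-)\rightharpoonup G(\theta)$ in $L^2(\Omega_T)$. The coefficients $\sqrt{m_\tau}$, $g_\tau$, and $D_M(w_\tau^-)$ converge boundedly a.e. We can thus pass to the limit in \eqref{interp}, in \eqref{step:w}, and in the equations for $\sigma_\tau$ and $n^j$. This gives Definition~\ref{def}(i) with $J=\sqrt m\,\widehat J$. The initial values and the bounds \eqref{bounds} pass to the limit as well.

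It remains to identify $\mu$ and $J$. We apply Lemma~\ref{lem:kappa}(d) to $z=v_\tau-v_{\tau'}$ and integrate in time. By \eqref{final}, for every $k$,
\[
\limsup_{\tau,\tau'\to0}\|\nabla v_\tau-\nabla v_{\tau'}\|_{L^2(\Omega_T)}^2\le Ch_k^{(4-p)/3}.
\]
The same holds for $n_\tau$. Hence
\begin{equation}\label{strong}
\nabla v_\tau\to\nabla v,\qquad\nabla u_\tau\to\nabla u\qquad\text{strongly in }L^2(\Omega_T).
\end{equation}
By \eqref{reg} and \eqref{final}, the functions
\[
\rho_\tau^{(p-1)/3}\mu_\tau=\rho_\tau^{(p-1)/3}(\ell_\tau^--\eps_T^2\Delta u_\tau)
\]
are bounded in $L^3(\Omega_T)$. We define $\mu$ on $\mathcal P$ by writing their weak limit as $\rho^{(p-1)/3}\mu$, and we set $\mu=0$ elsewhere. For $\zeta\in C_c^\infty(0,1)$, the factor $\zeta(v_\tau)\rho_\tau^{(1-p)/3}$ converges boundedly a.e. Thus $\zeta(v_\tau)\mu_\tau\rightharpoonup\zeta(v)\mu$ in $L^3(\Omega_T)$, and likewise with $\zeta'$ in place of $\zeta$.

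Integration by parts and \eqref{reg} give
\begin{align*}
\int_{\Omega_T}\mu_\tau\zeta(v_\tau)\varphi&=\int_{\Omega_T}\big(\ell_\tau^-\zeta(v_\tau)\varphi+\eps_T^2\nabla u_\tau\cdot\nabla(\zeta(v_\tau)\varphi)\big),\\
\int_{\Omega_T}\frac{\zeta(v_\tau)}{\sqrt{m_\tau}}\,\widehat J_\tau\cdot\Xi&=-\int_{\Omega_T}\mu_\tau\big(\zeta'(v_\tau)\nabla v_\tau\cdot\Xi+\zeta(v_\tau)\dv\Xi\big).
\end{align*}
The factor $\zeta(v_\tau)/\sqrt{m_\tau}$ converges boundedly a.e.\ by (A2). With \eqref{strong}, every term converges, and we obtain \eqref{const}.

Estimate \eqref{main} follows from \eqref{est:w}, \eqref{est:t}, and \eqref{final} by weak lower semicontinuity. For the term $\rho^{p-4}|\nabla v|^6$, we use \eqref{strong} and Fatou's lemma. Finally, let $\chi_C=0$ and $\sigma_0\ge0$. We have $S_\sigma\le0$, and $S_\sigma=0$ where $\sigma<0$. Testing \eqref{weak:s} with $\min(\sigma,0)$ and $(\sigma-|\sigma_0|_\infty)^+$ gives $0\le\sigma\le|\sigma_0|_\infty$. This proves Theorem~\ref{thm:main}.\qed

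\section{Nonexistence for the unmodified model}\label{sec:no}

The model in \cite[Section 2]{FLNOW} has $g=\chi_Hv$ and the Heaviside function $\mathscr H$ in place of $\mathscr S$. We show that Theorem~\ref{thm:main} fails for each of these choices.

\begin{theorem}[Nonexistence]\label{thm:no}
\textup{(a)} Let the assumptions hold except for $g^2\le C_gm$, and allow $\mathscr S=\mathscr H$. Suppose that $\alpha=\mathrm{loc}$, $m\le C\rho$, and $g(i,0)\ne0$ for some $i\in\{0,1\}$. Then there are smooth data satisfying \textup{(A7)}, with $n_0=0$ and $0\le\theta_0\le1$, for which no weak solution exists on any interval $(0,T)$.

\textup{(b)} Let $\mathscr S=\mathscr H$, $\Omega=(-1,1)^d$, $\chi_C=\lambda_T^{\pro}=0$, and $\lambda_{VN}>0$. Then there are smooth data satisfying \textup{(A7)} for which no weak solution exists on any interval $(0,T)$.
\end{theorem}

\begin{proof}
(a) Take $n_0=0$ and $v_0=i$ on a ball. Let $\varphi=\psi^2$, where $\psi\not\equiv0$ is smooth, $0\le\psi\le1$, and $\psi$ has compact support in this ball. Define
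\[
\Lambda=(-1)^{i+1}g(i,0)\,(G(\theta_0),\nabla\varphi)-(\lambda_T^{\apo}+\lambda_{VN})|\varphi|_1 .
\]
For $\theta_0=\varphi$ or $\theta_0=1-\varphi$, the first term equals $|g(i,0)|\,|\nabla\varphi|_2^2$. Rescaling $\psi$ to a small ball therefore makes $\Lambda>0$.

Suppose that a weak solution exists. Subtracting \eqref{sys:n} from \eqref{weak:u} gives, in the weak sense,
\[
\partial_tv=\dv(J-gG(\theta))+v\big(\lambda_T^{\pro}\sigma^+(1-u)-\lambda_T^{\apo}-\lambda_{VN}\mathscr S\big).
\]
Let $y(t)=\int|v(t)-i|\varphi=(-1)^i\int(v(t)-i)\varphi$. The functions $u$, $n$, and $\sigma$ are continuous in time with values in $L^2$. As $t\to0$, we thus have $v(1-u)\to0$ and $g\to g(i,0)$ in $L^2$ on the ball. Also, $G(\theta(t))\rightharpoonup G(\theta_0)$ in $L^2$. Since $m|\nabla\varphi|^2\le C|v-i|\varphi$, testing with $(-1)^i\varphi$ gives
\[
y(t)\le C\|\widehat J\|_{L^2(\Omega_t)}\Big(\int_0^ty\dd s\Big)^{1/2}-\Lambda t+o(t).
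\]
Put $y^*(t)=\max_{[0,t]}y$. As $\|\widehat J\|_{L^2(\Omega_t)}\to0$, Young's inequality yields $y(t)\le\frac12y^*(t)-\frac12\Lambda t$ for small $t$. This forces $y^*(t)=0$, and then $0\le-\frac12\Lambda t$, a contradiction.

(b) Take $u_0=1/2$, $n_0=0$, and $\sigma_0=\sigma_{VN}+\epsilon\sin(\pi x_1/2)$ with $\epsilon>0$. The nutrient solves the heat equation, so $\sigma<\sigma_{VN}$ for $x_1<0$ and $\sigma>\sigma_{VN}$ for $x_1>0$ at all times. By \eqref{sys:n}, $n=0$ for $x_1>0$, whereas
\[
n(t)=\lambda_{VN}\int_0^te^{-(\lambda_{VN}+\lambda_N^{\dg})(t-s)}u(s)\dd s\qquad\text{for }x_1<0 .
\]
The function $u$ is weakly continuous in time with values in $H^1$. For small $t>0$, the left trace of $n(t)$ on $\{x_1=0\}$ therefore has a positive integral. The right trace is zero, so $n(t)\notin H^1$.
\end{proof}

The proof of (a) uses only the mass balance, the bounds on $v$, and the finiteness of the dissipation. It also applies to the nonlocal model whenever $\Lambda>0$. For instance, the kernel used in \cite[Section 6.3]{FLNOW} equals $-\omega x$ near the origin, with $\omega>0$. For $\theta_0\ge0$ and $\varphi$ supported in a small ball, $(G(\theta_0),\nabla\varphi)=d\omega|\theta_0|_1|\varphi|_1$. With $g=\chi_Hv$, $\chi_H>0$, and $i=1$, we get $\Lambda>0$ once $|\theta_0|_1$ is large.

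\begin{corollary}\label{cor}
Let \textup{(A1)} and \textup{(A3)--(A6)} hold with $\alpha=\mathrm{loc}$. Let $m=M_Tv^2(1-v)^2$ with $M_T>0$, and let $g=g(v)$ be Lipschitz. A weak solution exists for all data in \textup{(A7)} if and only if $g(0)=g(1)=0$.
\end{corollary}

\begin{proof}
If $g(0)=g(1)=0$, then $|g|\le C\rho$, and Theorem~\ref{thm:main} applies. Otherwise, Theorem~\ref{thm:no}(a) applies.
\end{proof}

\section{Concluding comments}\label{sec:conclusion}

We have solved the local and nonlocal invasion models globally in time with degenerate mobility, a general potential, and untruncated reactions. The initial tumor may have compact support and a saturated core. For the mobility of \cite{FLNOW}, Corollary~\ref{cor} identifies exactly which Lipschitz sensitivities are compatible with $0\le\phi_V\le1$ in the local model.

Several questions remain open. Theorem~\ref{thm:no} does not exclude solutions of the unmodified model in a larger class, with $\phi_V>1$ or with a discontinuous $\phi_N$. We bound $\phi_V$ by one, but we do not claim that $\phi_T\le1$. We have also not treated uniqueness or a nutrient diffusivity that depends on the concentration.

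\section*{Appendix: A Bernis inequality over a substrate}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Proposition~\ref{prop:bernis}. Where the film has thickness about $h_k$, we replace the slope of the substrate by its $k$-th approximation. We then integrate by parts with a concave weight, as in \cite{DGG,Gruen01}.

Let $N=\nabla n$, with minimizers $N_k\in\V$, and put
\[
K=1+\kappa(N),\qquad H=D^2u,\qquad \xi=q+\Delta u\in L^3 .
\]
Then $\xi=0$ a.e.\ on $\{\rho>0\}$, and $\nabla v=0$ a.e.\ on $\{\rho=0\}$. For $0<\delta\le1/4$, let $r=\rho+\delta\le1/2$ and $\mathcal D_\delta=\int r^p|\nabla q|^2$. All constants below are independent of $\delta$.

\medskip\noindent\textbf{Step 1: Regularizing the substrate.}
Choose smooth functions $\omega_k\ge0$ supported in $[h_k/2,2h_k]$, with $|\omega_k'|\le C/h_k$ and $\sum_{k\ge0}\omega_k=1$ on $(0,1]$. Define
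\[
Z=\sum_k\omega_k(r)N_k,\qquad P=\nabla u-Z,\qquad e=N-Z .
\]
The sum is finite because $r\ge\delta$. Hence $P,Z\in\V$, and
\begin{equation}\label{A:rel}
\nabla v=P-e,\qquad \nabla P=H-\nabla Z .
\end{equation}
We introduce the finite quantities
\[
A=\int r^{p-4}|P|^6,\quad B=\int r^{p-2}|P|^2|H|^2,\quad E=\int r^{p-4}|e|^6,\quad R=\int r^{p-1}|\nabla Z|^3,
\]
and $M=A+B+K$. Since $\sum_k\omega_k'(r)=0$, we have
\[
e=\sum_k\omega_k(r)(N-N_k),\qquad
\nabla Z=\sum_k\omega_k(r)\nabla N_k+\sum_k\omega_k'(r)(N_k-N)\otimes\nabla r .
\]
At each point, at most three terms are nonzero, and $r$ is comparable to $h_k$ for these. Also, $|\nabla r|\le|\nabla v|$. The definition of $\kappa$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{A:err}
E\le CK,\qquad \int r^{p-4}|\nabla v|^6\le CM,\qquad R\le CK+CM^{1/2}K^{1/2}\le CM^{1/2}K^{1/2}.
\end{equation}
It follows that
\begin{equation}\label{A:aux}
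|P|_6^6+|\nabla u|_6^6\le CM,\qquad \int r^{p-2}|P|^2|\nabla P|^2\le2B+2A^{1/3}R^{2/3}\le CM .
\end{equation}

\medskip\noindent\textbf{Step 2: The gradient.}
Let $\eta(s)=(s(1-s)+\delta)^{p-2}$. We evaluate $\eta$ and its derivatives at $v$. Then $\eta=r^{p-2}$, $|\eta'|\le r^{p-3}$, and
\[
-\eta''=(p-2)r^{p-4}\big((3-p)(1-2v)^2+2r\big).
\]
Since $2<p<3$ and $(1-2v)^2+4r\ge1$, we have $c\,r^{p-4}\le-\eta''\le Cr^{p-4}$ with $c>0$.

The fields $X=\eta|P|^2P$ and $\eta'|P|^4P$ are tangential and belong to $[H^1]^d$. Set $I=\int\Delta u\dv X$. We write $\simeq$ for equality up to an error of at most $CM^{5/6}K^{1/6}$, and we claim that
\begin{align}
I&\simeq\int\eta\big(|P|^2|\Delta u|^2+2\Delta u\,P\cdot HP\big)+\int\eta'|P|^4\Delta u,\label{A:1}\\
I&\simeq\int\eta\big(|P|^2|H|^2+2|HP|^2\big)+\int\eta'|P|^2\,P\cdot HP,\label{A:2}\\
0&\simeq\int\eta''|P|^6+\int\eta'\big(4|P|^2\,P\cdot HP+|P|^4\Delta u\big).\label{A:3}
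\end{align}
These relations come from expanding $I$, $\int H:\nabla X$, and $0=\int\dv(\eta'|P|^4P)$, respectively, and then replacing $\nabla v$ by $P$ and $\nabla P$ by $H$. By \eqref{A:rel} and H\"older's inequality, the replacements cost at most a multiple of
\begin{multline*}
\int\big(r^{p-2}|P|^2|H||\nabla Z|+r^{p-3}|P|^3|H||e|+r^{p-3}|P|^4|\nabla Z|+r^{p-4}|P|^5|e|\big)\\
\le B^{1/2}A^{1/6}R^{1/3}+B^{1/2}A^{1/3}E^{1/6}+A^{2/3}R^{1/3}+A^{5/6}E^{1/6}.
\end{multline*}
By \eqref{A:err}, this is at most $CM^{5/6}K^{1/6}$.

For \eqref{A:2}, we must also compare $I$ with $\int H:\nabla X$. By \eqref{grisvard}, their difference is at most $C|f|_{W^{1,1}}$, where $f=\eta|P|^3|\nabla u|$. We have
\[
|\nabla f|\le C\big(r^{p-3}|\nabla v||P|^3|\nabla u|+r^{p-2}|P|^2|\nabla P||\nabla u|+r^{p-2}|P|^3|H|\big).
\]
Since $r^{p-3}\le r^{2(p-4)/3}$, estimates \eqref{A:err} and \eqref{A:aux} give $|f|_{W^{1,1}}\le CM^{5/6}$. As $K\ge1$, the claim follows.

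We now add \eqref{A:1} to four times \eqref{A:2} and subtract \eqref{A:3}. The terms with $\eta'$ cancel:
\[
5I\simeq\int\eta\big(4|P|^2|H|^2+8|HP|^2+|P|^2|\Delta u|^2+2\Delta u\,P\cdot HP\big)-\int\eta''|P|^6 .
\]
Because $2|\Delta u\,P\cdot HP|\le|P|^2|\Delta u|^2+|HP|^2$, the right-hand side is at least $4B+cA$. Young's inequality gives $M\le C(|I|+K)$.

On the other hand, $\Delta u=\xi-q$ gives $I=\int\nabla q\cdot X+\int\xi\dv X$. The first integral is at most $\mathcal D_\delta^{1/2}A^{1/2}$ in modulus. The second extends only over $\{\rho=0\}$, where $|\dv X|\le C\delta^{p-2}|P|^2|\nabla P|$. By \eqref{A:aux}, it is at most $C\delta^{(p-2)/2}|\xi|_3M^{2/3}$ in modulus. Therefore,
\begin{equation}\label{A:M}
M\le C\big(K+\mathcal D_\delta+\delta^{3(p-2)/2}|\xi|_3^3\big).
\end{equation}

\medskip\noindent\textbf{Step 3: The Hessian.}
Let $Q=\int r^{p-1}|q|^3$. We multiply $q=\xi-\dv P-\dv Z$ by $r^{p-1}|q|q$ and integrate the term with $P$ by parts:
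\begin{align*}
Q&\le C\int\big(r^{p-1}|q||\nabla q||P|+r^{p-2}q^2|\nabla v||P|+r^{p-1}q^2|\nabla Z|+\delta^{p-1}q^2|\xi|\big)\\
&\le C\big(Q^{1/3}\mathcal D_\delta^{1/2}M^{1/6}+Q^{2/3}M^{1/3}+Q^{2/3}\delta^{(p-1)/3}|\xi|_3\big).
\end{align*}
By Young's inequality and $\Delta u=\xi-q$,
\begin{equation}\label{A:lap}
\int r^{p-1}|\Delta u|^3\le C\big(M+\mathcal D_\delta+\delta^{p-1}|\xi|_3^3\big).
\end{equation}
Next, consider $V=r^{(p-1)/3}P\in\V$. It satisfies
\[
|\nabla V-r^{(p-1)/3}H|\le r^{(p-1)/3}|\nabla Z|+Cr^{(p-4)/3}|\nabla v||P| .
\]
By \eqref{A:err}, the cube of the right-hand side has integral at most $CM$. The matrix $H$ is symmetric and has trace $\Delta u$. Hence Gaffney's inequality \eqref{gaffney} for $V$ yields
\[
\int r^{p-1}|H|^3\le C\int r^{p-1}|\Delta u|^3+CM .
\]
We combine this with \eqref{A:err}, \eqref{A:M}, and \eqref{A:lap}, and let $\delta\to0$. By Fatou's lemma,
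\begin{equation}\label{A:I}
\mathcal I:=\int_{\{\rho>0\}}\big(\rho^{p-4}|\nabla v|^6+\rho^{p-1}|H|^3\big)\le C\Big(K+\int\rho^p|\nabla q|^2\Big).
\end{equation}

\medskip\noindent\textbf{Step 4: The functional $\kappa(\nabla v)$.}
Let $\chi$ be smooth with values in $[0,1]$, zero below $1/2$, and one above $1$. Put $\chi_k=\chi(\rho/h_k)$, and use the competitors $V_k=\chi_k(\nabla u-N_k)\in\V$. They satisfy $|V_k|\le|\nabla u|+|N_k|$ and
\begin{align*}
|\nabla v-V_k|&\le\mathbf 1_{\{0<\rho<h_k\}}|\nabla v|+|N-N_k|,\\
|\nabla V_k|&\le\mathbf 1_{\{\rho\ge h_k/2\}}|H|+|\nabla N_k|+Ch_k^{-1}\mathbf 1_{\{h_k/2\le\rho\le h_k\}}\big(|\nabla v|^2+|N-N_k|^2\big).
\end{align*}
For $\rho>0$, we have the geometric sums
\[
\sum_{k:\,h_k\ge\rho}h_k^{p-4}\le C\rho^{p-4},\qquad\sum_{k:\,h_k\le2\rho}h_k^{p-1}\le C\rho^{p-1}.
\]
Moreover, $|\nabla v|_6^6\le\mathcal I$ and $|\nabla u|_3^3\le C(\mathcal I+K)$. It follows that
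\[
\kappa(\nabla v)\le|\nabla v|_6^6+\sum_{k\ge0}\big(h_k^{p-4}|\nabla v-V_k|_6^6+h_k^{p-1}|V_k|_{W^{1,3}}^3\big)\le C(\mathcal I+K).
\]
Together with \eqref{A:I}, this proves \eqref{bernis}.\qed

\end{document}
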